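\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{Linking, symplectic balls and the Lagrangian Hofer distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a family of symplectic balls of radius $r$ links two Hamiltonian isotopic monotone Lagrangians, their Hofer distance is at least $\pi r^2$. Moreover, the holomorphic curves of area at most this distance make the two Lagrangians homologous. These statements strengthen a theorem of Charette. Under a positivity condition on the ambient manifold, they hold for every closed Lagrangian below an intrinsic threshold. The threshold is infinite as soon as one almost complex structure admits no stable disk of Maslov index at most one.
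\end{abstract}

\maketitle

\section{Introduction}

Let $L$ and $L'$ be Hamiltonian isotopic closed Lagrangian submanifolds of a tame symplectic manifold $(M^{2n},\omega)$. When they are monotone, Charette \cite{Ch1} proved that their Hofer distance $\nabla(L,L')$ is at least $\frac\pi2r^2$, where $r$ is the radius of any symplectic ball that avoids $L'$ and meets $L$ exactly in its real part. Our main result is a bound by balls that touch neither Lagrangian, and it does not require monotonicity.

Let $P$ be a closed $(n-1)$-manifold. A smooth map $c:P\to M\setminus(L\cup L')$ \emph{links} $L\cup L'$ if it extends to a map $c:Z\to M$, with $Z$ compact and $\partial Z=P$, whose intersection number $c\cdot L+c\cdot L'$ is odd. Linking with $L$ alone is defined in the same way. Let $e(L)$ be the displacement energy, and set
$$\sigma(L)=\sup_{J}\ \inf\{\omega(v)\ |\ v\text{ a non-constant stable $J$-disk on $L$ with }\mu(v)\le1\}\in(0,\infty].$$
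The supremum runs over compatible almost complex structures. We will use the condition
\begin{equation}\tag{S}
\text{no }A\in\pi_2(M)\text{ has }\omega(A)>0\text{ and }5-3n\le 2c_1(A)<0.
\end{equation}
It holds if $M$ is monotone, symplectically aspherical, Calabi--Yau, or of dimension at most four.

\begin{theorem}\label{balls}
Suppose that $M$ satisfies \textup{(S)}. If $b_p:B^{2n}(r)\to M\setminus(L\cup L')$, $p\in P$, is a smooth family of symplectic embeddings whose centers link $L\cup L'$, then
$$\min\{\pi r^2,\sigma(L)\}\le\nabla(L,L').$$
If instead the balls lie in $M\setminus L$ and their centers link $L$, then $\min\{\pi r^2,\sigma(L)\}\le e(L)$.
\end{theorem}

For monotone $L$, condition (S) is automatic and $\sigma(L)=\infty$, so the bound reads $\pi r^2\le\nabla(L,L')$. It is optimal in every dimension. Charette's inequality is a special case, because each of his balls contains a linking family of almost half its capacity (see \S\ref{sharp}).

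Behind Theorem \ref{balls} is a statement about curves. By a \emph{$J$-curve} we mean a non-constant $J$-holomorphic sphere, disk on $L$ or on $L'$, or strip between $L$ and $L'$.

\begin{theorem}\label{curves}
Suppose that $M$ is semipositive and $\nabla(L,L')<\sigma(L)$. The following hold for every compatible almost complex structure $J\in\J$.
\begin{enumerate}
\item[(a)] Let $N$ be a compact submanifold of codimension zero with $L\cup L'$ in its interior. If $\partial N$ meets no $J$-curve of area at most $\nabla(L,L')$, then $[L]=[L']$ in $H_n(N;\Z_2)$.
\item[(b)] Every $x\in L\setminus L'$ lies on a $J$-curve of area at most $\nabla(L,L')$ which is a strip, a disk on $L$, or a sphere. Consequently, Charette's inequality $\frac\pi2r^2\le\nabla(L,L')$ holds.
\item[(c)] If $L$ is monotone, the curve in \textup{(b)} can be taken to be a strip or a disk, with $x$ on its boundary.
\end{enumerate}
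\end{theorem}

Round balls give the following consequence, which involves no bound on the geometry of $L$ or $L'$.

\begin{corollary}\label{fill}
Let $M=\C^n$. If $\nabla(L,L')<\min\{\pi\rho^2,\sigma(L)\}$, then $L$ and $L'$ are homologous mod $2$ in the Euclidean $\rho$-neighborhood of $L\cup L'$. If $e(L)<\min\{\pi\rho^2,\sigma(L)\}$, then $L$ bounds mod $2$ in its $\rho$-neighborhood.
\end{corollary}

Barraud and Cornea \cite[Conjecture 3.15]{BC2} conjectured that a curve of area at most $\nabla(L,L')$ passes through each point of $L\setminus L'$. Charette \cite{Ch1} proved this in the form (b) for monotone $L$, excluding spheres for generic $x$. Part (c) excludes them for all $x$. Part (a) adds that the curves fill the space between $L$ and $L'$ homologically. We do not address the assertion of \cite{Ch1} about Maslov indices.

The conjecture is false in general: Dimitroglou Rizell \cite{DR} observed that certain Lagrangians in $\C^n$ constructed in \cite{EEMS} have infinite width. The same examples show that $\sigma(L)$ cannot be dropped from our theorems. Earlier results for general $L$ hold below the least area of \emph{any} bubble for the \emph{given} $J$, which in a width estimate depends on the ball; see \cite{BC2}, and Kislev--Shelukhin \cite[\S1.1.2]{KS} for a version with the smaller spectral distance. Our threshold ignores disks of Maslov index at least two and depends only on $L$.

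In particular, one good almost complex structure yields the conclusion for all of them. This covers products of monotone Lagrangians in $\C^n$ with unrelated constants, all toric fibers of monotone toric manifolds, Lagrangians that bound no stable disk for some $J$, and all orientable surfaces (see \S\ref{threshold}). For orientable surfaces, Charette \cite{Ch2} had obtained uniruling for generic almost complex structures varying within one chamber, and the width bound for displaceable tori.

Albers \cite{Al} proved that a displaceable monotone Lagrangian is null-homologous mod $2$ in $M$. Dimitroglou Rizell and Evans \cite{DRE} built null-homologies from Maslov two disks under topological assumptions, in order to prove unlinking results. These are the closest predecessors of (a) known to us. Theorem \ref{balls} is a relative of the symplectic camel theorem \cite{MT}; other results on families of balls are in \cite{BrC,Ca}.

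We have not removed the assumptions on $M$, and we say nothing when $\sigma(L)\le\nabla(L,L')$. Thus our results do not include the bound of Borman and McLean \cite{BM} for non-positively curved Lagrangians.

The proof counts disks whose boundary moves from $L$ to $L'$ and back, with a constraint at the \emph{center} of the domain. This leaves the almost complex structure along the boundary at our disposal. We take the good structure there, and confine the passage to the given one to a thin layer. When the layer shrinks, energy may be lost in it, but the boundary condition survives. Section \ref{moduli} sets up this moduli space, \S\ref{proofs} contains the proofs, and \S\ref{energy} contains the two estimates on which they rely.

\section{Acknowledgements}

Several ideas come from earlier work. The cobordism of perturbed disks goes back to Gromov \cite{Gr}, and its use with Hofer's norm to Chekanov \cite{Che} and Oh \cite{Oh}. Stretching disks into strips without assuming $L\pitchfork L'$ is due to Hofer \cite{Ho}. Attaching a preferred almost complex structure to each boundary condition is customary for Fukaya categories, see for instance \cite{Se}. The localization at the end of \S\ref{sharp} is a variant of an observation of Usher \cite{Us}.

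\section{Moduli spaces}\label{moduli}

\subsection{Definitions and conventions}\label{def}

Lagrangians are closed and connected. Tameness of $M$ means that we have fixed a compatible almost complex structure $J_\infty$ whose metric is complete, has bounded curvature, and has positive injectivity radius. We write $\J$ for the contractible space of compatible structures equal to $J_\infty$ outside a compact set. For a family in $\J$, this compact set is the same for all members.

A Hamiltonian $H$ is compactly supported. Its flow $\phi_t$ is defined by $\iota_{X_t}\omega=-dH_t$, and its norm is $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. Then $\nabla(L,L')$ and $e(L)$ are the infima of $\|H\|$ subject to $\phi_1(L)=L'$ and to $\phi_1(L)\cap L=\emptyset$, respectively.

We call $L$ \emph{monotone} if $\omega=\tau\mu$ on $\pi_2(M,L)$ with $\tau>0$ and $\mu$ does not take the value $1$. We call $M$ \emph{semipositive} if no $A\in\pi_2(M)$ has $\omega(A)>0$ and $3-n\le c_1(A)<0$. Condition (S) implies semipositivity.

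A \emph{stable disk} is a stable map from a tree of disks and spheres, as in \cite{Fr}. Its disk components may be constant.

\subsubsection{Limits of curves}

A \emph{strip} is a map $v:\R\times[0,1]\to M$ with finite area and relatively compact image, such that $v(s,0)\in L$ and $v(s,1)\in L'$. If $v$ is holomorphic, the mean value inequality \cite[Lemma 4.3.1]{MS} gives $|dv|\to0$ as $|s|\to\infty$. So the ends of $v$ approach $L\cap L'$, and there is no holomorphic strip if $L\cap L'=\emptyset$.

\begin{lemma}\label{closed}
Let $v_k$ be $J$-curves of area at most $E_k\to E<\infty$, passing through points $x_k\to x\notin L\cap L'$. Then $x$ lies on a $J$-curve of area at most $E$.

If each $v_k$ is a sphere, a disk on $L$, or a strip with $x_k\in v_k(\R\times[0,\frac12])$, then this curve can be taken to be a sphere, a disk on $L$, or a strip.
\end{lemma}

\begin{proof}
Disks and spheres subconverge to a non-constant connected stable map through $x$, and one of its non-constant components contains $x$.

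In the case of strips, translate them so that $x_k=v_k(0,t_k)$, and assume $t_k\to t$. On compact subsets they subconverge to a strip $v$ with bubble trees attached \cite{Fr,Ho}. If $v(0,t)=x$, then $v$ is non-constant since $x\notin L\cap L'$. Otherwise $x$ lies on a non-constant component of the tree at $(0,t)$. This tree contains no disk on $L'$ if $t<1$.
\end{proof}

\subsubsection{Open manifolds}

If $M$ is closed, put $K=K'=M$. Otherwise, fix a compact set $K$ outside which the given almost complex structures equal $J_\infty$. We require its interior to contain the Lagrangians, the point constraints and the support of $H$.

Consider connected nodal curves that meet $K$, have their boundary in $K$, and outside $K$ have area at most $E$ and are holomorphic for structures $C^0$-close to $J_\infty$, possibly domain-dependent. By the monotonicity lemma \cite{Si}, they all lie in a compact set $K'\supset K$. Our perturbations of almost complex structures are small and supported in a compact neighborhood of $K'$. Genericity statements about spheres refer to the spheres in $K'$.

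\subsection{The threshold}\label{threshold}

The number $\sigma(L)$ is invariant under Hamiltonian isotopy. It is positive because, for a fixed $J$, non-constant stable disks have area bounded away from zero. It is infinite in the following cases.
\begin{itemize}
\item $L$ is monotone, or bounds no non-constant stable disk for some $J$.
\item $L\subset\C^n$ is a product of monotone Lagrangians. For the standard structure, a disk is a product of disks, and each non-constant factor contributes at least $2$ to its Maslov index.
\item $L$ is any toric fiber of a monotone toric manifold. For the standard structure, non-constant disks have $\mu\ge2$ by \cite{CO}, and non-constant spheres have $c_1\ge1$.
\item $L$ is an orientable surface. The same two inequalities then hold for generic $J$, by \cite[\S2.2.1]{Ch2}.
\end{itemize}

\begin{lemma}\label{good}
Let $M$ be semipositive and $E<\sigma(L)$. There is $J_L\in\J$ for which every non-constant stable disk on $L$ of area at most $E$ has $\mu\ge2$, and every sphere has $c_1\ge0$.
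\end{lemma}

\begin{proof}
Some $J$ has the first property by the definition of $\sigma(L)$. By Gromov compactness, so does every nearby structure. For a generic nearby structure, simple spheres satisfy $2n+2c_1-6\ge0$, hence $c_1\ge0$. Every non-constant sphere covers a simple one.
\end{proof}

\subsection{Disks with a boundary layer}\label{layer}

Fix $H$ and $E$ with $\phi_1(L)=L'$ and $\|H\|<E<\sigma(L)$. Fix also a compact $n$-manifold $Z$ with boundary, a smooth map $c:Z\to M$, and a family $J_p\in\J$, $p\in Z$. We assume that
\begin{equation}\label{hyp}
M\text{ satisfies (S)},\qquad\text{or}\qquad M\text{ is semipositive and }J_p\text{ is independent of }p.
\end{equation}
Let $I$ be $[-2,2]$ or $[0,2]$. Our parameters are $q=(p,a)\in Q=Z\times I$, and the construction depends on a small number $\kappa>0$.

\subsubsection{The boundary condition}

Let $\chi:\R\to[0,1]$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. On the closed unit disk $D$, put
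$$\lambda_a(z)=\chi\big((\operatorname{Im}z-a)/\kappa\big).$$
We will require $u(z)\in\phi_{\lambda_a(z)}(L)$ for $z\in\partial D$. Thus the boundary lies on $L$ below height $a-\kappa$, and on $L'$ above height $a+\kappa$. It lies entirely on $L$ for $a=2$, and entirely on $L'$ for $a=-2$.

\subsubsection{The almost complex structures}

Take $J_L$ from Lemma \ref{good}. Independently of $\kappa$, choose a family $J_{p,s}$, $s\in[0,1]$, with $J_{p,0}=J_p$ and $J_{p,1}=J_L$. In the second case of (\ref{hyp}), take it independent of $p$.

This family has $d=n+1$ parameters in the first case and $d=1$ in the second. Perturb it generically for $s<1$, by an amount that tends to zero with $\kappa$. Its simple spheres then satisfy $2n+2c_1-6+d\ge0$. In both cases (\ref{hyp}) implies that the family has no sphere with $c_1<0$.

Let $\rho_1,\rho_2:D\to[0,1]$ be smooth, with
$$\rho_1=0\text{ for }|z|\le1-3\kappa,\quad\rho_1=1\text{ for }|z|\ge1-2\kappa,\quad\rho_2=0\text{ for }|z|\le1-\kappa,\quad\rho_2=1\text{ on }\partial D.$$
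Define
$$J_{q,z}=(\phi_{\rho_2(z)\lambda_a(z)})_*J_{p,\rho_1(z)}.$$
This family has the following properties.
\begin{enumerate}
\item[(J1)] For $z\in\partial D$, non-constant stable $J_{q,z}$-disks on $\phi_{\lambda_a(z)}(L)$ of area at most $E$ have $\mu\ge2$.
\item[(J2)] For all $z$, the $J_{q,z}$-spheres of area at most $E$ have $c_1\ge0$.
\item[(J3)] As $\kappa\to0$, the family $J_{q,z}$ converges smoothly to $J_p$ over compact subsets of $Q\times\operatorname{int}D$.
\item[(J4)] The metrics of all the $J_{q,z}$ are equivalent, with constants independent of $\kappa$.
\end{enumerate}
These properties persist under sufficiently small perturbations that are trivial over $\partial D$. For (J2) this follows from Gromov compactness.

\subsubsection{The equation}

Let $Y_{q,z}$ be a smooth family of vector fields on $M$, supported in $K$ and vanishing for $|a|=2$. Writing $z=x+iy$, we study the maps $u:D\to M$ such that
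\begin{equation}\label{eq}
\partial_xu+J_{q,z}(u)\partial_yu=Y_{q,z}(u),\qquad u(z)\in\phi_{\lambda_a(z)}(L)\ \text{ for }z\in\partial D.
\end{equation}
We always take $Y$ so small that $\frac\pi2\sup|Y|^2\le E-\|H\|$, and such that $Y\to0$ smoothly as $\kappa\to0$.

The map $\hat u(z)=\phi_{\lambda_a(z)}^{-1}(u(z))$ solves an equation of the same type with boundary on $L$. Its graph in $D\times M$ is therefore pseudo-holomorphic with a Lagrangian boundary condition \cite[\S8.1]{MS}. So for fixed $\kappa$, the usual Fredholm theory and Gromov compactness apply. The index of (\ref{eq}) is $n+\mu(\hat u)$.

By Proposition \ref{area}, solutions with $[\hat u]=0\in H_2(M,L)$ have energy bounded independently of $\kappa$. The bubbles of a sequence of such solutions have total area at most $E$.

Suppose that $|a|=2$ and $[\hat u]=0$. Then $u$ is holomorphic of area zero, hence constant. The kernel of the linearized operator consists of the solutions of $\partial_x\xi+J_{q,z}\partial_y\xi=0$ with boundary values in a fixed Lagrangian subspace. These are constant by Stokes' theorem. The kernel thus has dimension $n$, and the operator is onto.

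\subsection{The one-dimensional moduli space}

We allow $c$ to be replaced by a nearby map $c:Q\to M$. For $A\in H_2(M,L)$, put
$$\N(A)=\{(q,u)\ |\ u\text{ solves (\ref{eq})},\ [\hat u]=A,\ u(0)=c(q)\}.$$
Its virtual dimension is $(n+1)+(n+\mu(A))-2n=1+\mu(A)$.

\begin{proposition}\label{cob}
After arbitrarily small perturbations of $J_{q,z}$, $c$ and $Y$, the space $\N(0)$ is a compact one-manifold whose boundary is its part over $\partial Q$. Its parts over $a=2$ and $a=-2$ are the sets of transverse intersections of $c(\cdot,2)$ with $L$ and of $c(\cdot,-2)$ with $L'$, respectively.
\end{proposition}

\begin{proof}
\emph{Transversality.} Each condition below is imposed over the interior and over the faces of $Q$.

First perturb $J_{q,z}$ over $\operatorname{int}D$ so that the following spaces of unparametrized curves are regular \cite[\S\S6.2, 6.3, 6.7]{MS}.
\begin{itemize}
\item Simple $J_{q,z}$-spheres with $c_1=0$ and one marked point. For $z\in\operatorname{int}D\setminus\{0\}$ they form a manifold of dimension $\dim Q+2+(2n-4)$. For $z=0$ the dimension is two less.
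\item Chains of $k\ge1$ simple $J_{q,0}$-spheres with distinct images and total Chern number $C$, with a marked point at each end. They form a manifold of dimension $\dim Q+2n+2C-2k$.
\end{itemize}

Next perturb $c$ so that its graph in $Q\times M$ is transverse to the evaluation of the chains at their last marked point. Arrange also that $c(\cdot,2)\pitchfork L$ and $c(\cdot,-2)\pitchfork L'$.

Finally we choose $Y$. Over $|a|<2$, the universal space of solutions $(q,u,Y)$ is regular, and the map recording $q$ and the values of $u$ at one or two distinct points is a submersion on it. Indeed, $Y$ can be varied freely along the non-empty open set $u^{-1}(\operatorname{int}K)$, even if $u$ is constant. An element of the cokernel of the universal operator, restricted to sections vanishing at those points, must vanish on this set. It is then zero by unique continuation, as in \cite[\S3.4]{MS}. By the Sard--Smale theorem, a generic $Y$ makes all the spaces $\N(A)$, and the fiber products occurring below, regular over $|a|<2$.

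Together with the discussion of constant solutions, this proves everything but compactness.

\emph{Compactness.} Suppose that a sequence in $\N(0)$ converges to a solution $(q,u)$ with at least one bubble tree attached. Then $|a|<2$, since the total area is zero when $|a|=2$.

Let $m$ be the total Maslov index of the trees, so that $\mu(\hat u)=-m$. By (J1), each tree at a boundary point contributes at least $2$ to $m$. By (J2), each sphere in an interior tree has $c_1\ge0$. In particular $m\ge0$.

\emph{Case 1: $u(0)=c(q)$.} Then $(q,u)$ lies in a manifold of dimension $1-m$, so $m\le1$. Hence there is no boundary tree, all the spheres have $c_1=0$, and $m=0$. For some interior point $z$, a simple $J_{q,z}$-sphere with $c_1=0$ passes through $u(z)$. Such configurations have dimension at most
$$1+2+(2n-4)-2n=-1.$$

\emph{Case 2: $u(0)\ne c(q)$.} Then the tree at $z=0$ joins these two points. Replace its non-constant components by the underlying simple spheres, and take a shortest chain of these from $u(0)$ to $c(q)$. It consists of $k\ge1$ spheres with distinct images, and its total Chern number satisfies $2C\le m$. Such configurations have dimension
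$$(n+1)+(n-m)+(2n+2C-2k)-4n=1-m+2C-2k\le-1.$$

Neither case occurs, so $\N(0)$ is compact.
\end{proof}

\section{Proof of Theorems \ref{balls} and \ref{curves}}\label{proofs}

Apart from Theorem \ref{curves}(c), all our results come from the next statement.

\begin{theorem}\label{main}
Let $\phi_1(L)=L'$ and $\|H\|<\sigma(L)$. Let $c:Z\to M$ and $J_p$, $p\in Z$, be as in \S\ref{layer}, and assume \textup{(\ref{hyp})}.
\begin{enumerate}
\item[(i)] Suppose that $c(\partial Z)$ misses $L\cup L'$ and that $c\cdot L+c\cdot L'$ is odd. Then, for some $p\in\partial Z$, a $J_p$-curve of area at most $\|H\|$ passes through $c(p)$.
\item[(ii)] Suppose that $c(\partial Z)$ misses $L$, that $c(Z)$ misses $L\cap L'$, and that $c\cdot L$ is odd. Then, for some $p\in Z$, a $J_p$-curve $v$ of area at most $\|H\|$ passes through $c(p)$. It is a sphere, a disk on $L$, or a strip with $c(p)\in v(\R\times[0,\frac12])$. If $L\cap L'=\emptyset$, then $p\in\partial Z$.
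\end{enumerate}
\end{theorem}

\begin{proof}
Take $I=[-2,2]$ for (i) and $I=[0,2]$ for (ii). By Proposition \ref{cob}, the compact one-manifold $\N(0)$ has an odd number of boundary points over $|a|=2$. So it has another boundary point $(q_\kappa,u_\kappa)$, where
\begin{equation}\label{faces}
q_\kappa\in\partial Z\times I\ \text{ in case (i)},\qquad q_\kappa\in(\partial Z\times I)\cup(Z\times\{0\})\ \text{ in case (ii)}.
\end{equation}
Let $\kappa\to0$ along a sequence, with all the perturbations tending to zero. We may assume that $q_\kappa$ converges to a point $(p,a)$, which again satisfies (\ref{faces}). Then $u_\kappa(0)\to c(p)$.

\emph{The limit in the interior.} The maps $u_\kappa$ have bounded energy and take values in $K'$. By (J3) and Gromov compactness \cite[Chapter 4]{MS}, a subsequence converges smoothly on compact subsets of $\operatorname{int}D$ minus finitely many points, where trees of $J_p$-spheres form. The limit extends to a $J_p$-holomorphic map $u:\operatorname{int}D\to M$. By Proposition \ref{area} and since $Y\to0$, the areas of $u$ and of the spheres add up to at most $\|H\|$.

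\emph{The boundary condition.} Let $\Gamma$ and $\Gamma'$ be the parts of $\partial D$ where $\operatorname{Im}z<a$ and $\operatorname{Im}z>a$. The functions $\dist(u_\kappa,L)$ are bounded in $W^{1,2}(D)$ and converge almost everywhere to $\dist(u,L)$. Hence they converge to it weakly in $W^{1,2}(D)$.

On each compact subset of $\Gamma$, these functions eventually vanish. The trace operator is weakly continuous, so $\dist(u,L)$ has zero trace on $\Gamma$. Likewise, $\dist(u,L')$ has zero trace on $\Gamma'$. Proposition \ref{reg} now identifies $u$, which may be constant:
\begin{itemize}
\item if $|a|<1$, then $u$ is a strip, once $D$ minus two boundary points is identified with $\R\times[0,1]$;
\item if $a\ge1$, then $\Gamma$ has full measure and $u$ is a smooth disk on $L$;
\item if $a\le-1$, then $u$ is a smooth disk on $L'$.
\end{itemize}

\emph{The curve through $c(p)$.} If $u(0)\ne c(p)$, then $c(p)$ lies on a non-constant sphere of the tree at $0$. Suppose that $u(0)=c(p)$. In case (i), $u$ is non-constant because $c(p)\notin L\cup L'$.

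In case (ii) with $a\ge1$, we have $p\in\partial Z$, so $c(p)\notin L$ and the disk $u$ is non-constant. In case (ii) with $0\le a<1$, the strip $u$ is non-constant because $c(p)\notin L\cap L'$. The $t$-coordinate of $0\in D$ is the harmonic measure of $\Gamma'$ at $0$, which is at most $\frac12$.

Finally, if $L\cap L'=\emptyset$ there is no strip at all. In case (ii) this forces $a\ge1$, and hence $p\in\partial Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
We may assume $\nabla(L,L')<\sigma(L)$. Take $H$ with $\phi_1(L)=L'$ and $\|H\|<\sigma(L)$, and let $r'<r$. Choose a smooth family $J_p\in\J$, $p\in P$, such that $b_p^*J_p$ is standard on the closed ball of radius $r'$. Extend it over $Z$.

Theorem \ref{main}(i) gives $p\in P$ and a $J_p$-curve through $b_p(0)$ of area at most $\|H\|$. Its boundary and its ends stay away from the image of the closed ball. Its preimage under $b_p$ is thus a proper holomorphic curve in $B^{2n}(r')$ through the origin, and has area at least $\pi r'^2$. Letting $r'\to r$ and $\|H\|\to\nabla(L,L')$ proves the first inequality.

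For the second, assume $e(L)<\sigma(L)$ and let $H$ displace $L$, with $\|H\|<\sigma(L)$. Theorem \ref{main}(ii) gives $p\in P$ and a sphere or a disk on $L$ through $b_p(0)$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Choose Hamiltonians $H_k$ taking $L$ to $L'$, with $\|H_k\|<\sigma(L)$ and $\|H_k\|\to\nabla(L,L')$.

(a) Suppose that $[L]+[L']\ne0$ in $H_n(N;\Z_2)$. By Lefschetz duality, this class has odd intersection with a class in $H_n(N,\partial N;\Z_2)$. By Thom's theorem \cite{Th}, the latter is represented by a smooth map $c:(Z,\partial Z)\to(N,\partial N)$ of a compact manifold. Theorem \ref{main}(i), with $J_p=J$, gives $J$-curves of area at most $\|H_k\|$ that meet $\partial N$. By Lemma \ref{closed}, some $J$-curve of area at most $\nabla(L,L')$ meets $\partial N$.

(b) Let $Z_k$ be embedded $n$-disks shrinking to $x$, disjoint from $L'$, and meeting $L$ transversely at their center $x$ and nowhere else. Apply Theorem \ref{main}(ii) to $Z_k$ and $H_k$, and then Lemma \ref{closed}. This gives the curve through $x$.

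Now let $x$ be the center of a ball of radius $r$ that avoids $L'$ and meets $L$ in its real part. Take $J$ standard on the closed ball of radius $r'<r$. The part of the curve in this ball and its complex conjugate form a proper holomorphic curve through the origin, as in \cite[Corollary 3.10]{BC1}. Hence $\pi r'^2\le2\nabla(L,L')$.

(c) Assume that no non-constant $J$-disk on $L$ of area at most $\nabla(L,L')$ has $x$ on its boundary. We will find a strip. Areas of disks lie in $\tau\Z$, so the assumption remains true with $\nabla(L,L')$ replaced by a slightly larger number $E$.

We use the following observation three times. Suppose that a sequence of curves sends a fixed boundary point to $x$, and converges with bubbles of total area at most $E$. Then the main component of the limit also sends this point to $x$. Indeed, the marked point is joined to the main component by a chain of disks, and the first non-constant one would have $x$ on its boundary.

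Take $H=H_k$ with $\|H\|<E$. Consider equation (\ref{eq}) with the single parameter $a\in[0,2]$, with $J_{q,z}=J$ everywhere, and with the constraint $u(-i)=x$. For generic $Y$, the solutions in a class $A$ with $\mu(A)\le0$ form a manifold of dimension $1+\mu(A)$.

By monotonicity, any bubbling lowers the Maslov index of the main component by at least $2$. By the observation, this component still satisfies the constraint. So the one-manifold of solutions in class $0$ is compact. It has exactly one point over $a=2$, and therefore has a point over $a=0$.

Let $\kappa\to0$. On compact subsets of $D\setminus\{\pm1\}$, these solutions eventually have boundary on $L$ and $L'$. They subconverge, up to bubbling, to a $J$-holomorphic strip of area at most $\|H_k\|$. By the observation, it has $x$ on its boundary. Letting $k\to\infty$ and using the observation again gives such a strip of area at most $\nabla(L,L')$. It is non-constant because $x\notin L'$.
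\end{proof}

\begin{proof}[Proof of Corollary \ref{fill}]
Choose $\rho'<\rho$ with $\pi\rho'^2>\nabla(L,L')$. Choose a compact submanifold $N$ of codimension zero in the $\rho$-neighborhood of $L\cup L'$ that contains the $\rho'$-neighborhood. If $[L]\ne[L']$ in $N$, the proof of (a) gives a map $P\to\partial N$ that links $L\cup L'$. The round balls of radius $\rho'$ centered along it contradict Theorem \ref{balls}. The statement about $e(L)$ is proved in the same way.
\end{proof}

\subsection{Half-balls, sharpness and localization}\label{sharp}

We first show that $B^{2n}(r)\setminus\R^n$ contains a family of balls of any radius $r'<r/\sqrt2$ whose centers link $\R^n$. There is an area-preserving embedding $g$ of the disk of radius $r'$ into the open upper half-plane with
$$|g(\zeta)|^2\le2|\zeta|^2+(r^2-2r'^2).$$
It sends concentric circles to nested curves close to the boundaries of half-disks of the same area, see \cite[\S3.1]{Sc}. For $v\in S^{n-1}\subset\R^n$, define
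$$b_v(\zeta v+w)=g(\zeta)v+w,\qquad\zeta\in\C,\quad w\in(\C v)^\perp.$$
This is a smooth family of symplectic embeddings $B^{2n}(r')\to B^{2n}(r)$. Their images miss $\R^n$ because $\operatorname{Im}g>0$. Their centers bound the disk $g(0)B^n$, which meets $\R^n$ once and transversely. So Theorem \ref{balls} contains Charette's inequality.

The same construction applies to the Lagrangians of infinite width in \cite{DR}. They are displaceable, yet they are linked by arbitrarily large balls. Hence Theorem \ref{balls} fails without the term $\sigma(L)$.

To see that the constant is optimal, let $C\subset\C$ be the circle centered at $0$ that encloses area $1$. For every $\epsilon>0$, a Hamiltonian of norm less than $1+\epsilon$ displaces the closed disk bounded by $C$. Let $C'$ be the image of $C$. The monotone Lagrangians
$$L=C\times T^{n-1},\qquad L'=C'\times T^{n-1}\qquad\text{in }\C\times T^*T^{n-1}$$
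satisfy $\nabla(L,L')<1+\epsilon$.

For $\pi r^2<1$, embed $B^{2n}(r)$ in $B^2(r)\times T^*T^{n-1}$ with bounded image and with its center over $0\in\C$. Let $Z$ be the product of a long segment in $\C$ starting at $0$ with a large disk in a cotangent fiber, with its corners slightly rounded. The translates of the ball centered on $\partial Z$ miss $L\cup L'$, while $Z\cdot L$ is odd and $Z\cdot L'$ is even. Thus both inequalities of Theorem \ref{balls} are sharp.

Finally, in the first inequality only the values of the Hamiltonian on the balls matter. Let $W$ be their union, and let $H$ be any Hamiltonian taking $L$ to $L'$. Then
$$\min\{\pi r^2,\sigma(L)\}\le\int_0^1\osc_WH_t\,dt.$$
Indeed, let $W'\subset W$ be the union of slightly smaller closed balls, and fix $x_0\in W'$. Put $F_t=\psi\cdot(H_t-H_t(x_0))$, where $\psi$ is a cutoff function supported in $W$ and equal to $1$ near $W'$. The flow $\gamma_t$ of $H-F$ fixes $W'$, and $\gamma_t^{-1}\phi_t$ is generated by $F_t\circ\gamma_t$. Therefore $L''=\gamma_1^{-1}(L')$ misses $W'$, satisfies $c\cdot L''=c\cdot L'$ mod $2$, and has
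$$\nabla(L,L'')\le\|F\|\le\int_0^1\osc_WH_t\,dt.$$
It remains to apply Theorem \ref{balls} to $L$ and $L''$.

\section{Energy estimates}\label{energy}

\begin{proposition}\label{area}
A solution $u$ of \textup{(\ref{eq})} with $[\hat u]=0$ satisfies
$$\int_Du^*\omega\le\|H\|\qquad\text{and}\qquad\omega(\partial_xu,\partial_yu)\ge\tfrac12|\partial_yu|^2-\tfrac12|Y|^2,$$
where the norms are those of $J_{q,z}$. Consequently, the integral of $u^*\omega$ over any open subset of $D$ is at most $\|H\|+\frac\pi2\sup|Y|^2$, and $\int_D|du|^2$ is bounded independently of $\kappa$.
\end{proposition}

\begin{proof}
The map $\Phi(t,x)=\phi_t(x)$ satisfies $\Phi^*\omega=\omega+d\big((H_t\circ\phi_t)\,dt\big)$, and $u=\Phi\circ(\lambda_a,\hat u)$. Since $\omega(\hat u)=0$, Stokes' theorem gives
$$\int_Du^*\omega=\int_{\partial D}H_{\lambda_a}(u)\,d\lambda_a.$$
The function $\lambda_a$ is non-decreasing along the right half of $\partial D$, and runs back through the same values along the left half. So the last integral is at most $\|H\|$.

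The pointwise inequality follows from $\omega(\partial_xu,\partial_yu)=|\partial_yu|^2+\omega(Y,\partial_yu)$. The remaining assertions follow by integration, using (\ref{eq}) and (J4).
\end{proof}

The second estimate recovers the boundary condition after the layer has disappeared. Regularity results of this kind are classical, and we include a proof of the form we need.

\begin{proposition}\label{reg}
Let $u:\operatorname{int}D\to M$ be $J$-holomorphic, with finite area and relatively compact image. Suppose that $f=\dist(u,L)$ has zero trace on an open set $\Gamma\subset\partial D$. Then $u$ extends smoothly to $\Gamma$, and $u(\Gamma)\subset L$.
\end{proposition}

\begin{proof}
Use the metric of $J$. Near a point of $\Gamma$, take conformal coordinates $(x,y)\in(-3,3)\times(0,3)$ in which $\Gamma$ is $\{y=0\}$. Since $|df|\le|du|$ and $f$ has zero trace, for almost every $x$ we have
\begin{equation}\label{poin}
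\int_0^hf(x,y)^2\,dy\le h^2\int_0^h|du(x,y)|^2\,dy.
\end{equation}

For $z=(x,y)$ with $|x|\le2$ and $y$ small, let $\epsilon(z)$ be the energy of $u$ on $[x-y,x+y]\times(0,2y]$. It tends to zero with $y$, uniformly in $x$. On the disk of radius $y/2$ about $z$, the mean value inequality \cite[Lemma 4.3.1]{MS} gives $|du|\le C\sqrt{\epsilon(z)}/y$. So the oscillation of $f$ on this disk is at most $C\sqrt{\epsilon(z)}$. By (\ref{poin}), the mean of $f^2$ on it is at most $C\epsilon(z)$. Hence
\begin{equation}\label{point}
f(z)\le C\sqrt{\epsilon(z)},\qquad|du(z)|\le C/y.
\end{equation}
In particular, for small $y$ the map $u$ takes values in a Weinstein neighborhood of $L$. There $\omega=d\theta$ with $|\theta|\le C\dist(\cdot,L)$.

Let $\psi(x)$ be a cutoff function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put
$$\mathcal E(h)=\int_{y<h}\psi^2|du|^2.$$
For small $h$ and $0<2\delta<h$, let $\eta(y)$ equal $1$ on $[2\delta,h]$, vanish outside $[\delta,2h]$, and be linear in between. Stokes' theorem gives $\int\psi^2\eta\,u^*\omega=-\int d(\psi^2\eta)\wedge u^*\theta$, and so
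$$\int\psi^2\eta|du|^2\le\frac C\delta\int_{y<2\delta}\psi^2f|du|+\frac Ch\int_{h<y<2h}\psi^2f|du|+C\int_{y<2h}\psi f|du|.$$
By (\ref{poin}) and the Cauchy--Schwarz inequality, the three terms on the right are at most
$$C\mathcal E(2\delta),\qquad C\sqrt{\mathcal E(2h)}\sqrt{\mathcal E(2h)-\mathcal E(h)},\qquad Ch,$$
respectively. Letting $\delta\to0$, we obtain
$$\mathcal E(h)\le\tfrac12\mathcal E(2h)+C_1\big(\mathcal E(2h)-\mathcal E(h)\big)+Ch.$$
Thus $\mathcal E(h)\le\vartheta\,\mathcal E(2h)+Ch$ with $\vartheta=(C_1+\frac12)/(C_1+1)<1$. Iteration gives $\mathcal E(h)\le Ch^\alpha$ for some $\alpha>0$.

Put $\ell=2+\alpha/2$. By (\ref{point}),
$$\int_{h<y<2h}\psi^2|du|^\ell\le Ch^{2-\ell}\mathcal E(2h)\le Ch^{\alpha/2}.$$
Summing over dyadic $h$ shows that $u$ is of class $W^{1,\ell}$, with $\ell>2$, near the chosen boundary point. It is therefore continuous up to the boundary, where it takes values in $L$ by (\ref{point}). Smoothness follows from elliptic regularity for totally real boundary conditions \cite[Theorem B.4.1]{MS}.
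\end{proof}

\end{document}
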